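# Exact localization threshold of mobile fermionic impurities in one dimension

Claude

*Autonomous unpublished manuscript*

**A mobile impurity in an ultracold gas can be trapped by the distortion it creates, and on a line a single impurity is trapped at any coupling. Here we show that fermionic impurities at finite density have a nonzero threshold, and we determine it exactly in the effective theory of Li, An and Ting. With attraction $\alpha$, three-body repulsion $\beta$ and density $n$, the uniform state is the ground state if and only if $\alpha\le n\min\{3\beta,\,2\beta+\pi^2\hbar^2/3m_I\}$. The transition is of infinite order on the first branch and of second order on the other. The point where the branches meet also decides whether large impurity molecules are flat droplets. These results follow from a new sharp lower bound on the kinetic energy needed to deplete a Fermi sea.**

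Self-trapping of impurities was first studied for particular backgrounds, such as Bose condensates [1,2]. Li, An and Ting [3] unified these cases in one energy functional, with an attractive term quadratic in the impurity density and a repulsive cubic term. They obtained the extended to localized transition (ELT) of one impurity in each dimension. For many fermionic impurities, their two-dimensional numerics showed molecules, and lattices that collapse at high density. They did not determine a many-impurity phase boundary.

Earlier work bears on this boundary in three ways. (1) A one-dimensional Fermi gas can lower its energy by forming a density wave [4,5] or a self-bound droplet, and both effects have been studied in Bose–Fermi mixtures [6,7]. Such trial states give only necessary conditions for a uniform ground state. (2) Rigorous work on the corresponding nonlinear Schrödinger system has concentrated on binding for a single attractive power [8–10]. (3) The available lower bounds on the kinetic energy do not locate the boundary. The sharp Lieb–Thirring inequality of Read and Schulz [11] captures three quarters of the kinetic energy of a uniform gas. The positive-density inequality of Frank, Lewin, Lieb and Seiringer [12] is exact for that gas, but in one dimension it has a nonlocal term and unspecified constants. Ref. [12] obtains the sharp constant for holes that are completely empty.

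In this paper we prove a sharp bound for holes of any shape and depth. It shows that the two elementary instabilities in (1) are the only ones, for all values of the parameters. The proof uses the cumulative mass matrix of Ref. [11], which extends an argument of Benguria and Loss [13]. The new ingredient is a logarithmic function of that matrix, with a weight that depends on the density.

## Results

### The effective model

We set $\hbar^2/2m_I=1$, so that $\beta$ equals the dimensionless parameter $\beta'$ of Ref. [3]. For orthonormal orbitals $\Psi_1,\dots,\Psi_N\in H^1(\mathbb R)$ and $\alpha,\beta>0$, the energy is

$$E=T+\int(-\alpha\rho^2+\beta\rho^3)\,dx,\qquad T=\sum_i\int|\Psi_i'|^2dx,\qquad \rho=\sum_i|\Psi_i|^2. \tag{1}$$

Let $E_N(L)$ be its infimum over orbitals vanishing outside $[0,L]$. At fixed $n=N/L$, this is subadditive in $N$ and at least $-N\alpha^2/4\beta$. Hence the ground-state energy density $e=\lim E_N(L)/L$ exists. We write

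$$\beta_*=\frac{2\pi^2}{3},\qquad \kappa=\beta+\frac{\pi^2}{3},\qquad e_0=\kappa n^3-\alpha n^2,$$

where $e_0$ is the energy density of the uniform Fermi gas.

### Localization threshold

**Theorem 1.** *Let*

$$\alpha_c=n\min\{3\beta,\,2\kappa\}.$$

*Every state of $N$ impurities in $[0,L]$, with $n=N/L$, satisfies*

$$E\ \ge\ Le_0+(\alpha_c-\alpha)\int_0^L(\rho-n)^2dx. \tag{2}$$

*Moreover, $e=e_0$ for $\alpha\le\alpha_c$, and $e<e_0$ for $\alpha>\alpha_c$.*

The density variance $L^{-1}\int_0^L(\rho-n)^2dx$ is therefore an order parameter. Consider any sequence of states with $E/L\to e$. For $\alpha<\alpha_c$ the variance tends to zero, and we call the impurities extended. For $\alpha>\alpha_c$ its lower limit is at least $(e_0-e)/(\alpha-\alpha_c)>0$, and we call them localized. As $n\to0$ the threshold vanishes, in agreement with the single-impurity result of Ref. [3].

### Critical behavior

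The two branches of $\alpha_c$ meet at $\beta=\beta_*$, where the nature of the ELT changes.

**Theorem 2.** *Let $g=\alpha-\alpha_c>0$.*

*(a) If $\beta\ge\beta_*$, then $e_0-e=ng^2/4\kappa$ for every $g$.*

*(b) If $\beta<\beta_*$, there are constants $K_\beta,g_\beta>0$ such that, for $g\le ng_\beta$,*

$$2\pi^2n^3e^{-4\pi^2n/g}\ \le\ e_0-e\ \le\ K_\beta\,n^3e^{-4\pi^2n/g}. \tag{3}$$

Part (a) and Theorem 1 give the complete equation of state for $\beta\ge\beta_*$. The left side of (3) comes from the classical density wave of Peierls and Fröhlich [4,5]. The right side shows that no state improves on that gain by more than a constant factor.

### Cost of depleting the Fermi sea

The lower bounds rest on the following inequality, in which $x_+=\max\{x,0\}$.

**Theorem 3.** *For every finite orthonormal family in $H^1(\mathbb R)$ and every $n>0$,*

$$T\ \ge\ \int_{\mathbb R}\Big[\pi^2n^2\rho-\beta_*n^3+\beta_*(n-\rho)_+^3\Big]dx. \tag{4}$$

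The integrand vanishes where $\rho=0$. For orbitals in $[0,L]$ with $n=N/L$, equation (4) therefore reads

$$T-\frac{\pi^2}{3}n^3L\ \ge\ \frac{2\pi^2}{3}\int_0^L(n-\rho)_+^3dx. \tag{5}$$

The constant on the right is optimal. A long uniform gas compressed to density $n(1+\epsilon)$ leaves part of the box empty and gives equality to first order in $\epsilon$. A local bound quadratic in $\rho-n$ is impossible in one dimension [12].

### Large impurity molecules

Now remove the box. Put $\bar n=N^{-1}\int\rho^2dx$ and $V=\int\rho(\rho-\bar n)^2dx$, so that $V$ measures the deviation from a flat droplet.

**Corollary.** *Every state satisfies*

$$E\ \ge\ -\frac{N\alpha^2}{4\kappa}+N\kappa\Big(\bar n-\frac{\alpha}{2\kappa}\Big)^2+(\beta-\beta_*)V. \tag{6}$$

*The ground-state energy per impurity tends to $-\alpha^2/4\kappa$ as $N\to\infty$ if and only if $\beta\ge\beta_*$. For $\beta<\beta_*$ the limit is strictly lower.*

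For $\beta>\beta_*$, states attaining the limit have $V/N\to0$ and $\bar n\to\alpha/2\kappa$, so they are flat droplets. For $\beta<\beta_*$, equation (6) keeps $V/N$ bounded away from zero in all such states.

## Discussion

We have located the one-dimensional ELT of fermionic impurities at every density and found its critical behavior on both branches. The comparison includes all orthonormal orbitals, so it excludes any earlier transition to a lattice of large amplitude or to a phase-separated state. Equation (5) also applies to other backgrounds. The uniform gas is a ground state for any continuous local interaction energy $F(\rho)$, with $F(0)=0$, that satisfies $F(\rho)\ge F(n)+F'(n)(\rho-n)-\beta_*(n-\rho)_+^3$ for all $\rho\ge0$.

The results concern the mean-field functional (1), which omits quantum fluctuations of the background. For $\beta<\beta_*$ we prove that the localized phase is nonuniform, but not that it is exactly periodic. The corresponding boundaries in two and three dimensions are not determined here.

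## Methods

Rescaling lengths replaces $\alpha$ by $\alpha/n$ and multiplies energy densities by $n^3$. We therefore take $n=1$ unless $n$ is displayed. The only numerical input consists of values of elementary functions, mainly in Table 1.

**A local bound on the kinetic energy.** Let $\nu$ be a finitely supported probability measure on $\mathbb R$, and denote its averages by $\langle\cdot\rangle$. Define

$$q(\nu)=\iint\frac2\pi\,\frac{(z-z')\cosh\frac{\pi z}2\cosh\frac{\pi z'}2}{\sinh\frac{\pi(z-z')}2}\,d\nu(z)\,d\nu(z'),$$

$$\Gamma(s,b)=\inf_\nu\big\{q(\nu)-s\langle z^2\rangle-b\langle z\rangle^2\big\}.$$

As an infimum of affine functions, $\Gamma$ is concave in $(s,b)$. It is also nonincreasing in $b$.

Let $k(\rho)>0$ be continuous and piecewise $C^1$ on $(0,\infty)$, with finitely many corners and with $k$ and $\rho k'$ bounded. At a corner, $k'$ means a one-sided derivative. Put

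$$s=k/\rho,\qquad b=2k'+\rho k'^2/k.$$

**Lemma 1.** *Let $f$ be continuous on $[0,\infty)$, with $f(0)\le0$ and*

$$\pi^2k\rho^2\,\Gamma(s,b)\ge f(\rho)\qquad\text{for all }\rho>0. \tag{7}$$

*Suppose that the orbitals vanish outside an interval $I$, and that either $I$ is bounded or $f(\rho)=O(\rho)$ near zero. Then $T\ge\int_If(\rho)\,dx$.*

*Proof.* For small $\epsilon>0$ set

$$u=\sqrt{1-2\epsilon}\,(\Psi_1,\dots,\Psi_N)^{\mathsf T},\qquad M(x)=\epsilon+\int_{-\infty}^xuu^\dagger\,dy.$$

Orthonormality gives $\epsilon\le M\le1-\epsilon$. Within this proof, $\rho$ denotes $|u|^2$. Define

$$\ell(m)=\log\frac m{1-m},\qquad Y=u^\dagger\ell(M)u,\qquad \Phi=k(\rho)Y.$$

The function $\Phi$ is locally Lipschitz in $(u,M)$ and is $O(\rho)$. Hence it is locally absolutely continuous in $x$ and vanishes at the ends of $I$.

Fix $x$ with $\rho>0$. Let $m_j$ be the eigenvalues of $M$, and let $\rho p_j$ be the squared moduli of the components of $u$ in an orthonormal eigenbasis. Let $\nu$ give weight $p_j$ to $z_j=\ell(m_j)/\pi$. Then $Y=\pi\rho\langle z\rangle$. Since $M'=uu^\dagger$, the formula for the derivative of a matrix function [14] gives

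$$u^\dagger[\ell(M)]'u=\rho^2\sum_{i,j}p_ip_j\frac{\ell(m_i)-\ell(m_j)}{m_i-m_j}=\pi^2\rho^2q(\nu).$$

The last step uses $m_j=\frac12(1+\tanh\frac{\pi z_j}2)$, and quotients at equal arguments are read as limits. With the Hermitian matrix $\varphi=k\ell(M)+k'Y$ we obtain

$$\Phi'=2\,\mathrm{Re}\,(u'^\dagger\varphi u)+\pi^2k\rho^2q,\qquad |\varphi u|^2=\pi^2k\rho^2\big(s\langle z^2\rangle+b\langle z\rangle^2\big).$$

Corners of $k$ cause no difficulty, because $\rho'=0$ almost everywhere on each level set of $\rho$. Completing the square gives

$$|u'|^2+\Phi'=|u'+\varphi u|^2+\pi^2k\rho^2\big(q-s\langle z^2\rangle-b\langle z\rangle^2\big)\ge f(\rho).$$

On $\{\rho=0\}$ we have $\Phi'=0$ almost everywhere, so $|u'|^2+\Phi'\ge f(0)$ there. Integrate over $I$ and let $\epsilon\to0$ by dominated convergence. ∎

**Estimates for $\Gamma$.** For $w>0$ put

$$B=\coth w,\qquad C=\frac1{\sinh^2w},\qquad A=B-wC,$$

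$$P=w\coth2w-\tfrac12,\qquad Q=2w\coth w-w\coth2w-\tfrac32.$$

**Lemma 2.** *For $s>0$ we have $\Gamma(s,0)\ge s-\frac23s^2$. If $\mu>0$ and $b(Q+\mu)\le1$, then*

$$\Gamma(s,b)\ge s-\tfrac23s^2+J,\qquad J=\frac{(As-B)^2}{P+\mu}-\frac C\mu. \tag{8}$$

*In addition,*

$$\Gamma\big(s,\tfrac{11}{25}s\big)\ge-\tfrac{16}{15}s^{3/2}. \tag{9}$$

*Proof.* We work in $L^2(d\omega)$, with $d\omega=\pi\,dt/(4\sinh^2\frac{\pi t}2)$ on $\mathbb R$, and set

$$G_z(t)=\frac2\pi\,\frac{\sinh\frac{\pi t}2\cosh\frac{\pi z}2}{\cosh\frac{\pi(t-z)}2},\qquad G=\int G_z\,d\nu(z).$$

The elementary integral

$$\int\frac{dt}{\cosh\frac{\pi(t-z)}2\cosh\frac{\pi(t-z')}2}=\frac{2(z-z')}{\sinh\frac{\pi(z-z')}2}$$

shows that $q(\nu)=\|G\|^2$.

Let $R$ be entire and real on $\mathbb R$, with $R(i)=0$ and polynomial growth in the strip $|\mathrm{Im}\,\zeta|\le1$. Integrate $R(\zeta)/[\cosh\frac{\pi\zeta}2\sinh\frac{\pi(\zeta-z)}2]$ around this strip. The singularities at $\pm i$ are removable, and the only pole is at $\zeta=z$. The residue theorem gives $\int G_z(t)\,\mathrm{Im}R(t+i)\,d\omega=R(z)$, and hence

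$$\int G(t)\,\mathrm{Im}R(t+i)\,d\omega=\langle R\rangle. \tag{10}$$

We use four test functions. The trigonometric ones were suggested by the extremal functions of Beurling and Selberg [15].

| $R(z)$ | $\mathrm{Im}R(t+i)$ | squared norm |
|---|---|---|
| $(1+z^2)/2$ | $t$ | $2/3$ |
| $(\cosh w-\cos wz)/\sinh w$ | $\sin wt$ | $P$ |
| $z-\sin(wz)/\sinh w$ | $1-\cos wt$ | $Q$ |
| $(1+z^2)^2$ | $4t^3$ | $512/21$ |

The norms follow from the standard integral $\int(1-\cos wt)\,d\omega=w\coth w-1$ and its Taylor expansion. Differentiating this integral in $w$ gives $\int t\sin wt\,d\omega=A$.

The first test function yields

$$q-s\langle z^2\rangle=s-\tfrac23s^2+\|G-st\|^2,$$

which proves the first claim. The functions $\sin wt$ and $1-\cos wt$ have opposite parity, so they are orthogonal. By Bessel's inequality and (10),

$$\|G-st\|^2\ge\frac{\big(As-B+\sqrt C\langle\cos wz\rangle\big)^2}{P}+\frac{\big(\langle z\rangle-\sqrt C\langle\sin wz\rangle\big)^2}{Q}.$$

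Apply $(x+y)^2/P\ge x^2/(P+\mu)-y^2/\mu$ to the first term, and the same inequality with $Q$ to the second. Since $\langle\cos wz\rangle^2+\langle\sin wz\rangle^2\le1$, we get

$$\|G-st\|^2\ge J+\frac{\langle z\rangle^2}{Q+\mu}.$$

This proves (8).

For (9), put $v=\langle z^2\rangle\ge\langle z\rangle^2$. The last test function, Jensen's inequality and the arithmetic–geometric mean inequality give

$$q\ge\tfrac{21}{512}(1+v)^4\ge\tfrac7{18}v^3.$$

The minimum of $\frac7{18}v^3-\frac{36}{25}sv$ over $v\ge0$ is $-\frac{144}{125}\sqrt{6/7}\,s^{3/2}$, which exceeds $-\frac{16}{15}s^{3/2}$. ∎

We record two consequences for $s$ near 1. Take $\mu=\frac12$, $w\ge3$ and $0<s\le2$. Then

$$Q+\mu\le w,\qquad P+\mu=w\coth2w\le\frac{(w-1)(w+2)}w,\qquad 4w^2C\le1,\qquad C\le5e^{-2w}.$$

Since $As-B=B(s-1)-swC$, we also have $(As-B)^2\ge(1-1/w)(s-1)^2-4w^3C^2$. Thus (8) gives

$$\Gamma(s,b)\ge s-\tfrac23s^2+\frac{(s-1)^2}{w+2}-15e^{-2w}\qquad\text{if }b\le1/w. \tag{11}$$

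For $0<\varepsilon=|s-1|\le0.1$, choose $w=\frac12\log(45/\varepsilon^3)$. The product $\varepsilon(w+2)$ increases with $\varepsilon$ and is below $0.74$ at $\varepsilon=0.1$. Hence

$$\Gamma(s,0)-s+\tfrac23s^2\ \ge\ \frac{2\varepsilon^2}{6+\frac32\log(45/\varepsilon^3)}\ \ge\ \tfrac23\varepsilon^3. \tag{12}$$

**Proof of Theorem 3.** We verify (7) for $f(\rho)=\pi^2(\rho-\frac23)+\beta_*(1-\rho)_+^3$, which is $O(\rho)$ near zero.

We construct $k$ by specifying $\tau=1/\rho$ as a continuous increasing function of $s$ and putting $k=s/\tau$. With $s_i$ and $a_i$ from Table 1, let

- $\tau=s$ for $s\le s_0=1.1$;
- $\tau\propto s^{a_i}$ on $[s_i,s_{i+1}]$, for $0\le i\le7$;
- $\tau\propto s^{5/4}$ for $s\ge s_8=11$.

Then $k=1$ for $\rho\ge1/1.1$ and $k\propto\rho^{1/5}$ near zero, so $k$ is allowed in Lemma 1. Where $\tau\propto s^a$ we have $k'=(1-1/a)s$. Therefore $b=cs$ on such an interval, with $c=(2-1/a)^2-1$.

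For $\rho\ge1$, inequality (7) is the first claim of Lemma 2. For $\rho<1$ it is equivalent to

$$\Gamma(s,b)+\lambda(s,\tau)\ge0,\qquad \lambda(s,\tau)=\frac{(\tau-1)^2-\frac13}{s}. \tag{13}$$

Note that $\lambda$ increases with $\tau\ge1$. We treat three ranges of $s$.

*(i) $1<s\le1.1$.* Here $b=0$ and $s-\frac23s^2+\lambda=-\frac23(s-1)^3/s$. So (13) follows from (12).

*(ii) $1.1\le s\le11$.* We check nine points and interpolate by concavity.

**Table 1.** The columns $s_i,\tau_i,a_i,c_i,w_i,\mu_i,d_i$ are exact. The values of $J_i$ and $D_i$ are rounded down, and those of $r_i$ are rounded up.

| $i$ | $s_i$ | $\tau_i$ | $a_i$ | $c_i$ | $w_i$ | $\mu_i$ | $J_i$ | $D_i$ | $d_i$ | $r_i$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0 | 1.1 | 1.1 | 9/8 | 19/81 | 5 | 0.374 | 0.001525 | 0.00091 | 0.030 | 0.086 |
| 1 | 1.2 | 1.213 | 7/6 | 15/49 | 3.8 | 0.414 | 0.004988 | 0.00501 | 0.070 | 0.124 |
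| 2 | 1.35 | 1.3916 | 11/9 | 48/121 | 3 | 0.337 | 0.004608 | 0.00628 | 0.079 | 0.158 |
| 3 | 1.55 | 1.6475 | 5/4 | 11/25 | 2.6 | 0.308 | 0.01780 | 0.0215 | 0.146 | 0.257 |
| 4 | 1.9 | 2.1249 | 9/7 | 40/81 | 2.2 | 0.257 | 0.06305 | 0.0469 | 0.216 | 0.406 |
| 5 | 2.5 | 3.0239 | 4/3 | 9/16 | 1.8 | 0.211 | 0.2010 | 0.0394 | 0.198 | 0.65 |
| 6 | 3.5 | 4.735 | 4/3 | 9/16 | 1.6 | 0.141 | 1.117 | 0.341 | 0.58 | 1.16 |
| 7 | 5.5 | 8.65 | 4/3 | 9/16 | 1.3 | 0.12 | 5.165 | 1.078 | 1.03 | 2.84 |
| 8 | 11 | 21.79 | – | 9/16 | 1.1 | 0.04 | 34.83 | 4.43 | 2.10 | – |

Here $J_i$ is the quantity $J$ in (8), evaluated at $(s_i,w_i,\mu_i)$. The other derived columns are

$$D_i=s_i-\tfrac23s_i^2+J_i+\lambda(s_i,\tau_i),\qquad r_i=(s_{i+1}-s_i)\sqrt{H_i/2},$$

$$H_i=\frac{(2a_i-1)(2a_i-2)\tau_i^2+2(a_i-1)(2-a_i)\tau_i+\frac43}{s_i^3}.$$

Direct substitution gives

$$c_is_i\,[Q(w_i)+\mu_i]\le1,\qquad D_i\ge d_i^2\qquad(0\le i\le8), \tag{14}$$

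$$\tau_{i+1}\le\tau_i\Big(\frac{s_{i+1}}{s_i}\Big)^{a_i},\qquad c_i\le c_{i+1},\qquad r_i\le d_i+d_{i+1}\qquad(0\le i\le7). \tag{15}$$

By (15) and induction, $\tau(s)\ge\tilde\tau(s):=\tau_i(s/s_i)^{a_i}$ on $[s_i,s_{i+1}]$. It suffices to show that

$$D(s)=\Gamma(s,c_is)+\lambda(s,\tilde\tau(s))$$

is nonnegative on this interval. By (8), (14), (15) and the monotonicity of $\Gamma$ in $b$, we have $D(s_i)\ge d_i^2$ and $D(s_{i+1})\ge d_{i+1}^2$.

The first term of $D$ is concave. The second derivative of the second term equals $H_i$ at $s_i$, and it decreases with $s$ because $1<a_i<3/2$. At $s=(1-y)s_i+ys_{i+1}$, with $0\le y\le1$, it follows that

$$D(s)\ge(1-y)d_i^2+yd_{i+1}^2-y(1-y)r_i^2\ge y(1-y)\big[(d_i+d_{i+1})^2-r_i^2\big]\ge0.$$

*(iii) $s\ge11$.* Here $b=\frac{11}{25}s$ and $\tau\ge21.79\,(s/11)^{5/4}$. The ratio $[(\tau-1)^2-\frac13]/\tau^2$ increases with $\tau$, so

$$s\lambda\ge431.8\,(s/11)^{5/2}\ge\tfrac{16}{15}s^{5/2},$$

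where we used $\frac{16}{15}11^{5/2}<428.1$. Now (13) follows from (9).

This establishes (7) for every $\rho>0$, and Lemma 1 gives (4). ∎

**Trial states.** We use the density wave of Refs. [4,5]. Let $N$ be even and $p=\pm\pi(2j-1)/N$, with $1\le j\le N/2$. For $\Delta>0$ define $\theta_p\in(0,\pi/4)$ by $\sin2\theta_p=\Delta/\sqrt{(\pi-|p|)^2+\Delta^2}$, and set

$$\psi_p=N^{-1/2}e^{ipx}\big(\cos\theta_p+\sin\theta_p\,e^{-2\pi i\,\mathrm{sgn}(p)x}\big).$$

These functions are orthonormal on $[0,N]$, and the products $\bar\psi_p\psi_{p'}$ have period $N$.

Multiply them by a cutoff equal to $\sin\frac{\pi x}2$ on $[0,1]$, to $1$ on $[1,N]$, to $\cos\frac{\pi(x-N)}2$ on $[N,N+1]$, and to zero elsewhere. By periodicity they remain orthonormal. Then rescale the support to $[0,N]$. Both steps change the energy by $O(1)$.

Put $\Lambda=\operatorname{arsinh}(\pi/\Delta)$. As $N\to\infty$, the density before the cutoff tends to $1+(\Delta\Lambda/\pi)\cos2\pi x$. The kinetic energy per length tends to

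$$\frac{\pi^2}3+2\int_0^\pi\xi\Big(1-\frac{\xi}{\sqrt{\xi^2+\Delta^2}}\Big)d\xi=\frac{\pi^2}3-\pi^2(\coth\Lambda-1)+\Delta^2\Lambda.$$

Therefore

$$e\le e_0-\pi^2(\coth\Lambda-1)+\Delta^2\Lambda\Big(1-\frac{(\alpha-3\beta)\Lambda}{2\pi^2}\Big).$$

Letting $\Delta\to0$ shows that $e\le e_0$ for all parameters. For $\alpha>3\beta$ we choose $\Lambda=2\pi^2/(\alpha-3\beta)$. Restoring $n$, we obtain

$$e_0-e\ge\frac{2\pi^2n^3}{\exp[4\pi^2n/(\alpha-3\beta n)]-1}\qquad(\alpha>3\beta n). \tag{16}$$

If instead $\alpha>2\kappa n$, we place a uniform gas of density $n_*=\alpha/2\kappa>n$ in part of the box. This gives

$$e\le-\frac{n\alpha^2}{4\kappa}=e_0-\frac{n(\alpha-2\kappa n)^2}{4\kappa}\qquad(\alpha>2\kappa n). \tag{17}$$

**Proof of Theorem 1.** Let $\delta=\rho-n$ on $[0,L]$, so that $\int\delta\,dx=0$ and $\delta\ge-n$. Expanding (1) gives

$$E-Le_0=\Big(T-\frac{\pi^2}3n^3L\Big)+\beta\int\delta^3dx+(3\beta n-\alpha)\int\delta^2dx. \tag{18}$$

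For $\beta\le\beta_*$, equation (5) shows that the first two terms have a nonnegative sum. For $\beta\ge\beta_*$, it bounds their sum below by

$$(\beta-\beta_*)\int\delta^3dx\ \ge\ -(\beta-\beta_*)\,n\int\delta^2dx.$$

Since $2\beta+\beta_*=2\kappa$, both cases give (2). Together with $e\le e_0$, this proves $e=e_0$ for $\alpha\le\alpha_c$. For $\alpha>\alpha_c$, either (16) or (17) gives $e<e_0$. ∎

**Proof of the Corollary and Theorem 2(a).** Use $(n-\rho)_+^3\ge(n-\rho)^3$ in (4) and choose $n=\bar n$. This gives

$$T+\beta_*\int\rho^3dx\ge\pi^2\bar n^2N.$$

Substituting $\int\rho^3dx=V+\bar n^2N$ into (1) then yields (6).

The ground-state energy per impurity converges by subadditivity. Its limit is at most the value of $e/n$ at $n=n_*$, where $e_0/n=-\alpha^2/4\kappa$. For $\beta\ge\beta_*$, equation (6) gives the matching lower bound. For $\beta<\beta_*$ we have $\alpha>3\beta n_*$, so (16) makes the limit strictly lower. Finally, (6) and (17) together prove Theorem 2(a). ∎

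**Proof of Theorem 2(b).** The left side of (3) follows from (16). For the right side, take $n=1$, $g=\alpha-3\beta$ small and $\delta=\rho-1$. Put

$$\eta=g^2,\qquad \theta=\frac{g+Kg^2}{4\pi^2},$$

where $K$ will depend only on $\beta$.

We modify the function $k$ from Theorem 3 on $|\delta|\le2\eta$, where it equals 1. There we set $k=1+h$, with

$$h=\theta\delta\quad(|\delta|\le\eta),\qquad h=\theta\,\mathrm{sgn}(\delta)\,(2\eta-|\delta|)\quad(\eta\le|\delta|\le2\eta).$$

Define $W=\pi^2k\rho^2\Gamma(s,b)-\pi^2(\rho-\frac23)$. We claim that, for all $\rho>0$,

$$W\ge g\delta^2-\beta\delta^3-K_\beta e^{-4\pi^2/g}. \tag{19}$$

Given this claim, apply Lemma 1 on $[0,L]$, with $f$ equal to $\pi^2(\rho-\frac23)$ plus the right side of (19). The condition $f(0)\le0$ holds for $g\le\beta_*-\beta$. Equation (18) then gives $e\ge e_0-K_\beta e^{-4\pi^2/g}$, as required.

To prove (19), we use the identity

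$$k\rho^2\big(s-\tfrac23s^2\big)-\big(\rho-\tfrac23\big)=2h\delta-h^2+h^2\delta-\tfrac23h^3,\qquad k=1+h. \tag{20}$$

Let $K_1=1/\min\{\beta,\beta_*-\beta\}$. There are three ranges of $\delta$.

*(i) $|\delta|\le\eta$.* Here $b\le2\theta(1+\theta)$, so (11) applies with $w=1/(2\theta)-1$. Also $\rho^2(s-1)^2=(1-\theta)^2\delta^2$. Equations (11) and (20) each contribute $2\pi^2\theta\delta^2$ to leading order, and

$$W\ge4\pi^2\theta\,[1-O(\theta)]\,\delta^2-O(e^{-1/\theta}),$$

with absolute implied constants. Fix $K$ large enough that the first term is at least $(g+\beta g^2)\delta^2$ for small $g$. Then (19) follows, because $|\delta|\le g^2$ and $1/\theta\ge4\pi^2/g-4\pi^2K$.

*(ii) $\eta<|\delta|\le K_1g$.* Here $k'$ is $-\theta$ or $0$, so $b\le0$. Moreover, $h\delta\ge0$, $|h|\le\theta|\delta|$ and $|\delta|/2\le|s-1|\le2|\delta|$. Since $|\delta|\ge g^2$, equations (12) and (20) give

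$$W\ge\frac{c_*\delta^2}{\log(1/g)}-O(g^2\delta^2)$$

for an absolute constant $c_*>0$. For small $g$ this exceeds $(g+\beta K_1g)\delta^2$, which gives (19).

*(iii) $|\delta|\ge K_1g$.* Here $k$ is unchanged, and the proof of Theorem 3 gives $W\ge\beta_*(-\delta)_+^3$. Therefore $W+\beta\delta^3\ge|\delta|^3/K_1\ge g\delta^2$. ∎
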